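# Bose–Hubbard model on disordered Bethe lattices: isolated eigenvalue, condensation and direct Mott–superfluid transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting bosons in a random potential on random regular graphs of fixed connectivity. For a single particle, the cavity method predicts that the lowest level stays extended and isolated up to a critical disorder $W_1$. We prove that this phenomenon survives strong repulsion. On top of the Mott insulator with $n$ bosons per site, the lowest particle excitation is extended and isolated whenever $W<(n+1)W_1$ and the repulsion is large. We then show that added particles condense as soon as the Mott gap closes. The transition to the superfluid is thus direct, without a Bose glass. We also show that the threshold is sharp, in the strong coupling limit, for the condensed fraction of the added particles.

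## 1. Introduction

Repulsive lattice bosons in a random potential can form a gapped Mott insulator, a superfluid, or a gapless insulator known as the Bose glass [1]. Whether the first two can be adjacent is an old question. In finite dimension the accepted answer is negative. Rare regions imitate a clean system with a shifted chemical potential, and close the Mott gap before coherence sets in [1,2]. The general form of this argument is the theorem of inclusions [3]. The glass is absent for infinite-range hopping [1], where condensation with disorder has been analyzed rigorously [4], but that model has no finite connectivity.

Bethe lattices have both finite connectivity and rare regions. Biroli, Semerjian and Tarzia [5] studied the Anderson model on them with the cavity method, following an approach of Ref. [6]. They found that below a disorder $W_1$ the lowest eigenvalue is extended and separated from the Lifshits tail. They suggested that this could allow a direct Mott–superfluid transition, and left the question open.

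Later work has clarified the one-particle problem. It covers the absence of a mobility edge at weak disorder [7], the limits of the cavity criterion for the extreme eigenvalue [8], and the link between $W_1$ and the localization landscape, with a lower bound on $W_1$ [9]. With interactions, there is a cavity solution of the clean model [10] and a numerical study of dirty bosons on Cayley trees [11]. On the rigorous side, Mott phases are known to exist at small hopping [12], and the ground state energy converges to its mean-field value at infinite connectivity [13]. To our knowledge, a direct transition has not been established in any disordered Bose–Hubbard model of bounded connectivity.

Our aim is to extend the isolated eigenvalue of Ref. [5] to the interacting system, and to prove that it produces such a transition. The results hold at fixed finite repulsion and fixed connectivity, and do not rely on the cavity method. We state them in Sec. 2. Sections 3–5 prepare the tools, and Secs. 6 and 7 contain the proofs.

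## 2. Model and phase diagram

The lattice is a uniformly random regular graph with $N$ sites, degree $d=k+1\ge3$ and adjacency matrix $A$. In units of the hopping,

$$H=-\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\sum_x\epsilon_xn_x+\frac U2\sum_xn_x(n_x-1).\tag{2.1}$$

The $\epsilon_x$ are independent and uniform in $[-W/2,W/2]$. The occupations $n_x=b_x^\dagger b_x$ are not truncated. We write "w.h.p." for "with probability tending to one as $N\to\infty$".

Fix an integer $n\ge1$, and let $E(L)$ be the lowest energy with $L$ bosons. We set

$$\mu_+=E(nN+1)-E(nN),\qquad \mu_-=E(nN)-E(nN-1),$$

$$\mathcal M=\sum_x(n_x-n),\qquad \bar b=N^{-1/2}\sum_xb_x .$$

In a given state, $M=\langle\mathcal M\rangle$ is the doping and $N_0=\langle\bar b^\dagger\bar b\rangle$ is the number of condensed bosons. By superfluid we mean that $N_0/N$ stays positive as $N\to\infty$, that is, off-diagonal long-range order.

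We recall in Sec. 3 that the lowest eigenvalue of the Anderson matrix $-A+\epsilon$ converges to a number $\Lambda(W)$. Its distance from the band edge is

$$g(W)=-2\sqrt k-W/2-\Lambda(W).$$

This is positive for $W<W_1$ and zero for $W>W_1$, where $2(\sqrt k-1)^2\le W_1<\infty$. For $k=2$ the lower bound is $0.343$, and the numerical estimate of Ref. [5] is $0.36$.

**Theorem 1.** *Let $0<W<(n+1)W_1$ and $\gamma=\frac{n+1}2\,g\big(\frac W{n+1}\big)$. There are $U_0$ and $C$, depending only on $k,n,W$, with the following property. For each fixed $U\ge U_0$, $\mu_+$ converges in probability to a non-random $\mu_c$ satisfying*

$$\Big|\mu_c-nU-(n+1)\Lambda\Big(\frac W{n+1}\Big)\Big|\le \frac CU,\tag{2.2}$$

*and w.h.p. the following statements hold.*

**(a) Mott insulator.** *We have $\mu_+-\mu_-\ge U-C$. For $\mu_-<\mu<\mu_+$, the operator $H-\mu\mathcal M$ has a unique ground state $\Psi_0$. It has $nN$ bosons and $N_0\le C$, and the spectral gap is $\min(\mu_+-\mu,\mu-\mu_-)$.*

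**(b) Isolated eigenvalue.** *The lowest level with $nN+1$ bosons is simple and lies at least $\gamma/2$ below the next one. Its normalized eigenvector $\Psi_1$ is extended, in the sense that $|\langle\Psi_1,\bar b^\dagger\Psi_0\rangle|^2\ge\gamma/4d$.*

**(c) Superfluid.** *For $\mu_+\le\mu\le\mu_++\gamma/4$, every ground state of $H-\mu\mathcal M$ satisfies*

$$M\ge c_U(\mu-\mu_+)^pN,\qquad N_0\ge\frac\gamma{4d}M-C,\tag{2.3}$$

*where $c_U,p>0$ depend only on $k,n,W,U$.*

*If $W<nW_1$, the analogous statements hold for holes at $\mu_-$. In that case $\gamma=\frac n2g(W/n)$, and the critical point is $(n-1)U-n\Lambda(W/n)+O(1/U)$.*

The system is therefore gapped and incompressible up to $\mu_c$, and superfluid immediately beyond it. In particular, for $W<2n(\sqrt k-1)^2$ and large $U$, both boundaries of the $n$-th lobe are direct transitions.

By (2.3), a fraction of the added particles that is bounded below independently of $U$ is condensed. This fails above the threshold.

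**Theorem 2.** *Let $W>(n+1)W_1$. There is $C$, depending only on $k,n,W$, such that for each $U\ge C$ there is $\delta>0$ with the following property. W.h.p., for all $1\le M\le\delta N$, the ground state with $nN+M$ bosons has*

$$N_0\le C\,\frac{\ln U}U\,M+C .$$

## 3. Isolated eigenvalue without interactions

We first give a short rigorous version of the one-particle picture of Refs. [5,9]. Let $P$ be the projector on the constant vector of $\mathbb R^N$. Put $E_*=-2\sqrt k-W/2$ and $u_x=\epsilon_x/W+1/2\in[0,1]$.

We shall use the local convergence of the graph to the regular tree. It implies that the spatial average of a bounded function of the radius-$r$ neighborhood and its potentials converges in probability to the expectation on the tree.

**Proposition 3.** *The lowest eigenvalue of $-A+\epsilon$ converges in probability to a non-random $\Lambda(W)\le E_*$. The function $g$ is non-increasing, and $W_1=\sup\{W:g(W)>0\}$ satisfies $2(\sqrt k-1)^2\le W_1<\infty$.*

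*Proof.* Fix $\eta>0$. By Friedman's theorem [14], the second largest eigenvalue of $A$ is w.h.p. at most $2\sqrt k+\eta$. Hence

$$-A+\epsilon\ge E_*-\eta-dP.\tag{3.1}$$

On the infinite tree, $2\sqrt k$ is the supremum of the Rayleigh quotients of $A$ over finitely supported vectors. Moreover, a positive fraction of the balls of any fixed radius are trees on which $\epsilon_x\le-W/2+\eta/2$. So for some $\delta>0$ there are w.h.p. at least $\delta N$ unit vectors $f_i$, with disjoint supports, such that

$$\langle f_i,(-A+\epsilon)f_i\rangle\le E_*+\eta.\tag{3.2}$$

Let $\omega_N$ be the spectral measure of the normalized constant vector. Its moments are local averages, so it converges weakly in probability to a non-random measure $\omega$. Define $\Lambda=\min(E_*,\min\operatorname{supp}\omega)$.

By (3.2) and weak convergence, the lowest eigenvalue is at most $\Lambda+o(1)$. Conversely, if it lies below $E_*-2\eta$, then (3.1) shows that it carries $\omega_N$-mass at least $\eta/d$. It therefore cannot stay a fixed distance below $\operatorname{supp}\omega$. This proves convergence.

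Monotonicity follows from $-A+\epsilon-E_*=2\sqrt k-A+Wu$. The constant trial vector gives $\Lambda\le-d$, hence $g\ge(\sqrt k-1)^2-W/2$.

To see that $W_1$ is finite, consider the resolvent $G$ of $-A+Wu$ on the tree at $E<-2\sqrt k$. The cavity resolvents $G'_x$ are positive and bounded by their clean value, which is at most $k^{-1/2}$. The cavity recursion then gives $G'_x\le(Wu_x+\sqrt k)^{-1}$. Since $G_{oy}$ is $G_{oo}$ times the product of the $G'_x$ along the path to $y$, the sum $\mathbb E\sum_yG_{oy}$ is finite if

$$k\,\mathbb E(Wu+\sqrt k)^{-1}=\frac kW\ln(1+W/\sqrt k)<1 .$$

Expanding in the entrywise nonnegative matrix $W+A-Wu$, this sum equals

$$\sum_{j\ge0}(W-E)^{-j-1}\int(W/2-t)^j\,\omega(dt).$$

Its convergence forces $\operatorname{supp}\omega\subset[E-W/2,\infty)$. Letting $E\uparrow-2\sqrt k$ gives $g(W)=0$ for large $W$. ∎

## 4. Convexity of the ground state energy

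We must exclude that several particles enter the insulator before a single one does. This follows from classical tools for stable polynomials (see Ref. [15]). We include a proof without claiming novelty.

**Lemma 4.** *On any finite graph, for any potential and any $U\ge0$, the function $E(L)$ is convex.*

*Proof.* Represent states by polynomials, with $b_x^\dagger=z_x$ and $b_x=\partial_x$. Call a polynomial stable if it has no zero when all $\operatorname{Im}z_x>0$. By Hurwitz's theorem, a nonzero limit of stable polynomials is stable.

The one-body part of $e^{-tH}$ acts by $f(z)\mapsto f(e^{t(A-\epsilon)}z)$. This matrix is nonnegative with positive diagonal, so stability is preserved. The dilations $e^{an_x}$, $a\in\mathbb R$, also preserve it.

The same holds for $1+an_x$ with $a>0$. Indeed, fix the other variables in the upper half-plane and let $r_i$ be the zeros of $f$ in $z_x$. Then

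$$\frac{(1+an_x)f}{az_xf}=\frac1{az_x}+\sum_i\frac1{z_x-r_i}$$

has negative imaginary part. With $a=\sqrt{2t/J}$, the operators $[(1+an_x)e^{-an_x}]^J$ tend to $e^{-tn_x^2}$ as $J\to\infty$. By the Trotter formula, $e^{-tH}$ preserves stability.

Apply this to $(1+\sum_xz_x)^{L'}$ and then set all variables equal. We obtain a real-rooted polynomial with coefficients

$$p_L=\binom{L'}L\frac1{L!}\langle\phi_L,e^{-tH}\phi_L\rangle,\qquad\phi_L=\Big(\sum_xz_x\Big)^L .$$

Newton's inequalities give $p_L^2\ge p_{L-1}p_{L+1}$. Since $\phi_L$ has positive components, the Perron–Frobenius theorem gives $-t^{-1}\ln p_L\to E(L)$ as $t\to\infty$. ∎

## 5. Dressing the Mott state

A finite-order strong coupling expansion would leave an energy error proportional to $N$. Such an error could hide a thin glassy phase, so we remove the fluctuations of the Mott state exactly.

We use the Kirkwood–Thomas form of the ground state [16], followed by a unitary flow estimated in norms like those of Ref. [17]. A different block-diagonalization for unbounded lattice interactions is given in Ref. [18].

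In Secs. 5 and 6, the $d$-regular graph and the potential $|\epsilon_x|\le W/2$ are arbitrary, and $U$ is large. Constants $C$ depend only on $k,n,W$ and, once it is introduced, on $\gamma$.

### 5.1 Notation and norms

Put $q_x=n_x-n$ and $\mathcal Q=\sum_xq_x^2$. Up to a constant,

$$H=H_0+V+(n-\tfrac12)U\mathcal M,\qquad H_0=\tfrac U2\mathcal Q,\qquad V=\sum_eV_e,$$

where for an edge $e=\{x,y\}$

$$V_e=-b_x^\dagger b_y-b_y^\dagger b_x+(\epsilon_xq_x+\epsilon_yq_y)/d .$$

A configuration $\sigma$ lists the values of the $q_x$, and is identified with a basis vector. We denote by $\Omega$ the configuration $\sigma=0$, and by $\Pi$ the projector on $\Omega^\perp$. Let $\ell(\sigma)$ be the size of the support of $\sigma$. Let $|\sigma|_X=\sum_{x\in X}|\sigma_x|$, and write $|\sigma|$ for the sum over all sites.

The charge is the value of $\mathcal M$, and each charge sector is finite-dimensional. The vectors and operators we construct are real and have charge $0$ or $\pm1$. Since $q_x\ge-n$, a nonzero configuration with such a charge satisfies

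$$|\sigma|\le3n\,\ell(\sigma).\tag{5.1}$$

For $\sigma\neq0$ and for a vector $\beta\perp\Omega$, define

$$\hat\sigma=\prod_{x\in\operatorname{supp}\sigma}|\sigma_x\rangle\langle0|_x,\qquad\hat\beta=\sum_\sigma\beta(\sigma)\hat\sigma,\qquad|\beta|_\kappa=\max_x\sum_{\sigma:\,\sigma_x\ne0}e^{\kappa\ell(\sigma)}|\beta(\sigma)| .$$

The $\hat\sigma$ commute, and a product of two with overlapping supports vanishes. We also have $\hat\beta\Omega=\beta$, $\hat\beta^\dagger\Omega=0$ and $[H_0,\hat\beta]=\widehat{H_0\beta}$.

An *interaction* is a sum $O=\sum_XO_X$, where $O_X$ acts on a set of sites $X$, not necessarily connected. Let $\|O_X\|_*$ be the least $a$ such that each row and column of $O_X$ labelled by a state with $L$ bosons in $X$ has $\ell^1$ norm at most $a(1+L)$. Set

$$\|O\|_\kappa=\max_x\sum_{X\ni x}e^{\kappa|X|}\|O_X\|_* .$$

For fixed $\kappa$, the norms of $V$ and of $\sum_xb_x$ are bounded, and $\|\hat\beta\|_\kappa\le|\beta|_\kappa$.

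Subtracting from each $O_X$ its action on $\Omega$, from both sides, gives

$$O=\langle\Omega,O\Omega\rangle+\hat y+\hat y'^\dagger+O^\circ,\qquad y=\Pi O\Omega,\quad y'=\Pi O^\dagger\Omega .\tag{5.2}$$

Each term of $O^\circ$ annihilates $\Omega$, and so does its adjoint. The vectors $O_X\Omega$ and $O_X^\dagger\Omega$ have $\ell^1$ norm at most $(1+n|X|)\|O_X\|_*$. Hence $|y|_{\kappa-1}$, $|y'|_{\kappa-1}$ and $\|O^\circ\|_{\kappa-1}$ are at most $C\|O\|_\kappa$.

**Lemma 5.** *Let $\langle\cdot\rangle$ be the expectation in a unit vector $\Phi$.*

1. *If all $O_X\Omega=0$, then $\|O\Phi\|\le C\|O\|_1\sqrt{N\langle\mathcal Q\rangle}$. If moreover $O$ is neutral and all $O_X^\dagger\Omega=0$, then $|\langle O\rangle|\le C\|O\|_1\langle\mathcal Q\rangle$.*
2. *In general, $|\langle O\rangle-\langle\Omega,O\Omega\rangle|\le C\|O\|_2\sqrt{N\langle\mathcal Q\rangle}$. If $O$ has charge $\pm1$, then $\|O\Phi\|\le C\|O\|_2\sqrt{N(1+\langle\mathcal Q\rangle)}$.*
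3. *For $0<\delta\le\kappa$, we have $\|[O,\hat\beta]\|_{\kappa-\delta}\le C\delta^{-1}\|O\|_\kappa|\beta|_\kappa$, and likewise for $\hat\beta^\dagger$.*

*Proof.* Let $n_X=\sum_{x\in X}n_x$, and let $\Pi_X$ project on configurations that are not identically zero on $X$. The Schur test and $n_X\le n|X|+\sum_{x\in X}|q_x|$ give

$$\|O_X(1+n_X)^{-1}\|\le2\|O_X\|_*,\qquad(1+n_X)\Pi_X\le(2+n|X|)\sum_{x\in X}|q_x| .$$

For part 1, write $O_X=O_X\Pi_X$ to obtain

$$\|O_X\Phi\|\le C|X|\,\|O_X\|_*\sum_{x\in X}\|q_x\Phi\|,\tag{5.3}$$

and sum over $X$. In the second case of part 1, $O_X=\Pi_XO_X\Pi_X$ commutes with $n_X$. So $|\langle O_X\rangle|\le2\|O_X\|_*\langle(1+n_X)\Pi_X\rangle$, and we use $|q_x|\le q_x^2$.

For part 2, use (5.2) and apply part 1 to $O^\circ$, $\hat y^\dagger$ and $\hat y'^\dagger$. The remaining term obeys $\|\hat y\Phi\|^2\le\|\hat y^\dagger\Phi\|^2+2N|y|_0^2$, because only overlapping supports contribute to $[\hat y^\dagger,\hat y]$.

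For part 3, $[O_X,\hat\sigma]$ vanishes unless the supports overlap. On their union its $*$-norm is at most $4\|O_X\|_*$. Fix the set containing the site $x$ in the definition of the norm. Summing over the other set costs the size $m$ of the fixed one, and $me^{-\delta m}\le1/\delta$. ∎

### 5.2 The unitary transformation

**Proposition 6.** *There is a unitary $\mathcal U$, commuting with $\mathcal M$, such that*

$$\mathcal U^\dagger(H_0+V)\,\mathcal U=\mathrm{const}+H_0+V^\circ+R,\qquad\mathcal U^\dagger\sum_xb_x\,\mathcal U=\sum_xb_x+Y .$$

*Here $\|R\|_4+\|Y\|_4\le C/U$, and $R_X\Omega=R_X^\dagger\Omega=0$ for every $X$.*

*Proof. Step 1: an exact eigenvector.* For a neutral $s\perp\Omega$, the vector $e^{\hat s}\Omega$ is an eigenvector of $H_0+V$ if

$$s=F(s):=-H_0^{-1}\Pi\sum_ee^{-\hat s}V_e\,e^{\hat s}\Omega .\tag{5.4}$$

In the term $e$, only configurations meeting $e$ matter, and a product of three of them vanishes. So $F$ is a polynomial of degree at most four.

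A monomial is $V_e$ with $m\le4$ factors $\hat\sigma_i$ placed on its two sides, applied to $\Omega$. It has $\ell^1$ norm at most $C\prod_i|\sigma_i|_e$. It consists of configurations $\tau$ supported in $e\cup\bigcup_i\operatorname{supp}\sigma_i$.

We use the norm

$$[s]=\max_x\sum_{\sigma:\,\sigma_x\ne0}|\sigma|\,e^{8\ell(\sigma)}|s(\sigma)| .$$

The weight $|\tau|$ is absorbed by $H_0^{-1}$, since $|\tau|/H_0(\tau)\le2/U$. At fixed $e$, the weighted sum over each $\sigma_i$ costs at most $2[s]$.

If the site $x$ lies in $e$, there are $d$ choices of $e$. If it lies in $\operatorname{supp}\sigma_i$, sum first over the other configurations. Then use $\sum_e|\sigma_i|_e=d|\sigma_i|$, and finally sum over $\sigma_i$.

Each multilinear part of $F$ thus has norm at most $C/U$. So $F$ is a contraction of the unit ball, and its fixed point satisfies $|s|_8\le C/U$.

*Step 2: a unitary flow.* For $0\le t\le1$ and neutral $\beta$, set

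$$\mathcal T_t\beta=\Pi\,e^{-t\hat s}\hat\beta^\dagger e^{t\hat s}\Omega .$$

Take a configuration $\sigma$ of $\beta$ and expand the exponentials. Only configurations $\rho_1,\dots,\rho_m$ of $s$ meeting $\operatorname{supp}\sigma$ matter. Each monomial is zero or a single configuration supported in $\bigcup_i\operatorname{supp}\rho_i$.

Fix the $\rho_i$ containing the site $x$. Summing over the others and over $m$ gives at most

$$\sum_{m\ge1}\frac{2^m}{m!}\,m\,\big(\ell(\sigma)|s|_7\big)^{m-1}\le2e^{7\ell(\sigma)} .$$

The sum over $\sigma$ then costs $\ell(\rho_i)|\beta|_7$. Hence $|\mathcal T_t\beta|_7\le2|s|_8|\beta|_7$, and $\xi_t=(1-\mathcal T_t)^{-1}s$ satisfies $|\xi_t|_7\le C/U$.

The antisymmetric operator $\mathcal G_t=\hat\xi_t-\hat\xi_t^\dagger$ obeys

$$\mathcal G_te^{t\hat s}\Omega=(\hat s-\alpha_t)e^{t\hat s}\Omega$$

for a scalar $\alpha_t$. Solve $\dot{\mathcal U}_t=\mathcal G_t\mathcal U_t$ with $\mathcal U_0=1$. Then $\mathcal U_t\Omega$ is proportional to $e^{t\hat s}\Omega$. We take $\mathcal U=\mathcal U_1$.

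*Step 3: conjugation.* The $m$-th term of the Dyson series of $\mathcal U_t^\dagger O\,\mathcal U_t$ is an $m$-fold commutator integrated over a simplex. Applying Lemma 5(3) $m$ times with $\delta=1/m$ gives

$$\|\mathcal U_t^\dagger O\,\mathcal U_t-O\|_5\le\sum_{m\ge1}\frac{(Cm/U)^m}{m!}\|O\|_6\le\frac CU\|O\|_6 .\tag{5.5}$$

This bounds $Y$. Next,

$$\mathcal U^\dagger H_0\,\mathcal U=H_0+\int_0^1\mathcal U_t^\dagger\big(\widehat{H_0\xi_t}+\widehat{H_0\xi_t}^{\,\dagger}\big)\mathcal U_t\,dt,$$

and $|H_0\xi_t|_6\le C$ by (5.1). Therefore

$$\mathcal U^\dagger(H_0+V)\,\mathcal U=H_0+\hat w+\hat w^\dagger+V+R',$$

with $w=\int_0^1H_0\xi_t\,dt$ and $\|R'\|_5\le C/U$.

Decompose $V+R'$ according to (5.2). Since $\Omega$ is an eigenvector of the left side, the hatted terms sum to zero, and so do their adjoints. The claim follows with $R=R'^\circ$. ∎

## 6. Isolated eigenvalue and condensation with interactions

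Put $K=V^\circ+R$. By Lemma 5(1), $\pm K\le C\mathcal Q$. So $\Psi_0=\mathcal U\Omega$ is the ground state of the neutral sector, with a gap at least $U-C$ within that sector. The same bound gives $\mu_+=nU+O(1)$ and $\mu_-=(n-1)U+O(1)$.

From now on we work with the dressed Hamiltonian

$$\mathcal K=\mathcal U^\dagger H\,\mathcal U-E(nN)-nU\mathcal M=\frac U2\sum_xq_x(q_x-1)+K .$$

### 6.1 Comparison with the Anderson model

Let $a_x=|0\rangle\langle1|_x$ and $\bar a=N^{-1/2}\sum_xa_x$. For a matrix $h$, write $a^\dagger ha=\sum_{x,y}h_{xy}a_x^\dagger a_y$. This operator is monotone in $h$, and $a^\dagger Pa=\bar a^\dagger\bar a$. Define

$$\mathcal N=\sum_xa_x^\dagger a_x,\qquad\mathcal B=\sum_xq_x^2\,\mathbf 1(q_x\notin\{0,1\}).$$

Then $\mathcal Q=\mathcal N+\mathcal B$, $|\mathcal M-\mathcal N|\le\mathcal B$ and $\bar a^\dagger\bar a\le\mathcal N$. The relevant Anderson matrix is

$$h=-(n+1)A+\epsilon .$$

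We denote its lowest eigenvalue by $\lambda_1$ and put $\Gamma=(n+1)d$.

**Proposition 7.** *For $|\nu|\le2\Gamma+W$,*

$$\mathcal K-\nu\mathcal M\ \ge\ a^\dagger(h-\nu-C/U)\,a+\frac U{12}\mathcal B .\tag{6.1}$$

*On states with $\mathcal B=0$, we have $|\langle\mathcal K\rangle-\langle a^\dagger ha\rangle|\le C\langle\mathcal N\rangle/U$. For every unit vector $\Phi$,*

$$\big\|(\mathcal U^\dagger\bar b\,\mathcal U-\sqrt{n+1}\,\bar a)\Phi\big\|\le C\big(1+\langle\mathcal B\rangle^{1/2}+U^{-1}\langle\mathcal Q\rangle^{1/2}\big).\tag{6.2}$$

No error term in (6.1) is proportional to $N$. The bound therefore remains useful at arbitrarily small doping.

*Proof.* Write $V^\circ-a^\dagger ha=\sum_eD_e$, sharing the potential equally among edges. Let $\pi_e$ project on $q_x,q_y\in\{0,1\}$. Between such states the only hopping element of $V_e^\circ$ is $-(n+1)$, so $\pi_eD_e\pi_e=0$. Also $D_e\Omega=0$. By (5.3),

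$$|\langle D_e\rangle|\le C\|(1-\pi_e)\Phi\|\,\big(\|q_x\Phi\|+\|q_y\Phi\|\big).$$

Summing over edges,

$$\Big|\sum_e\langle D_e\rangle\Big|\le C\sqrt{\langle\mathcal B\rangle\langle\mathcal Q\rangle}\le\frac U8\langle\mathcal B\rangle+\frac CU\langle\mathcal Q\rangle .$$

Moreover $\pm R\le C\mathcal Q/U$ and $\frac U2\sum_xq_x(q_x-1)\ge\frac U4\mathcal B$. These bounds give the first two claims.

For (6.2), Lemma 5(2) bounds the contribution of $Y$. Next, write

$$b_x=\sqrt{n+1}\,a_x+\sqrt n\,f_x^\dagger+r_x,\qquad f_x=|0\rangle\langle-1|_x,$$

where $r_x$ acts only on $q_x\notin\{0,1\}$. We have $\sum_x(\|r_x\Phi\|^2+\|f_x\Phi\|^2)\le C\langle\mathcal B\rangle$. The commutator of the $f_x$ gives $\|\sum_xf_x^\dagger\Phi\|^2\le\|\sum_xf_x\Phi\|^2+N$. The Cauchy–Schwarz inequality completes the proof. ∎

Statement (a) of Theorem 1 now follows. Lemma 4 gives the uniqueness and the charge gap, the neutral gap is larger, and (6.2) with $\Phi=\Omega$ gives $N_0\le C$.

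Let $\lambda=\mu_+-nU$, which is the lowest eigenvalue of $\mathcal K$ at charge one. Use the ground state of $h$ as a trial state, and use (6.1) with $\nu=\lambda_1-C/U$. This gives

$$|\lambda-\lambda_1|\le C/U.\tag{6.3}$$

### 6.2 The isolated level

For the rest of this section we assume that, for some $\gamma>0$,

$$h\ge\lambda_1+\gamma-\Gamma P .\tag{6.4}$$

This is the only property of the graph and potential needed for (b) and (c). It implies $\gamma\le\Gamma$. For $\lambda\le\nu\le\lambda+\gamma/4$, Eqs. (6.1) and (6.3) give

$$\mathcal K-\nu\mathcal M\ge\frac\gamma2\mathcal N+\frac U{12}\mathcal B-\Gamma\,\bar a^\dagger\bar a .\tag{6.5}$$

Consider the sector of charge one, and put $v=\bar a^\dagger\Omega$. The operator $\bar a^\dagger\bar a$ commutes with $\mathcal B$. Where $\mathcal B=0$, it equals $|v\rangle\langle v|$. Elsewhere it is at most $\mathcal N\le1+\mathcal B\le2\mathcal B$. Hence, in this sector,

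$$\mathcal K-\lambda\ge\frac\gamma2\mathcal Q-\Gamma|v\rangle\langle v| .\tag{6.6}$$

Since $\mathcal Q\ge1$, the min-max principle puts the second eigenvalue at or above $\lambda+\gamma/2$. The lowest eigenvector $\chi$ satisfies

$$\langle v,\chi\rangle^2\ge\frac\gamma{2\Gamma}\langle\chi,\mathcal Q\chi\rangle .\tag{6.7}$$

By Lemma 5(2), $\mathcal U^\dagger\bar b^\dagger\Psi_0$ differs from $\sqrt{n+1}\,v$ by at most $C/U$ in norm. This proves (b).

### 6.3 Condensation of the added particles

Let $\Phi$ be a dressed ground state at $\mu=nU+\nu$, with $\lambda\le\nu\le\lambda+\gamma/4$. Comparison with $\Omega$ gives $\langle\mathcal K-\nu\mathcal M\rangle\le0$. Then (6.5) implies

$$\|\bar a\Phi\|^2\ge\frac\gamma{2\Gamma}\langle\mathcal N\rangle,\qquad\langle\mathcal B\rangle\le\frac{12\Gamma}U\langle\mathcal N\rangle .\tag{6.8}$$

So $M$, $\langle\mathcal N\rangle$ and $\langle\mathcal Q\rangle$ agree up to factors $1+O(1/U)$. By (6.2),

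$$\sqrt{N_0}\ge\Big(\sqrt{\gamma/2d}-CU^{-1/2}\Big)\sqrt M-C .$$

For large $U$ this yields the second bound in (2.3).

### 6.4 The doping is extensive

It remains to show that a macroscopic number of particles enters as soon as $\mu>\mu_+$. We first approximate $\chi$ by vectors spread over the whole graph. Constants $C_U$ and $c_U$ may depend on $U$.

At charge one, define

$$T_z=1-(U\mathcal Q)^{-1}(\mathcal K-z),\qquad\beta_j(z)=T_z^jv,\qquad\beta_j=\beta_j(\lambda).$$

The operator $T_\lambda$ is self-adjoint for the scalar product $\langle\cdot,\mathcal Q\,\cdot\rangle$. Its spectrum lies in $[0,1]$, because $0\le\mathcal K-\lambda\le U\mathcal Q$. It fixes $\chi$, and by (6.6) its other eigenvalues are at most $\theta=1-\gamma/2U$.

Normalize $\langle\chi,\mathcal Q\chi\rangle=1$. Since $\mathcal Qv=v$, we have $\beta_j=\langle v,\chi\rangle\chi+r_j$ with $\langle r_j,\mathcal Qr_j\rangle\le\theta^{2j}$. Together with (6.7), this gives

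$$\|\beta_j\|\ge\frac\gamma{2\Gamma}-\theta^j,\qquad0\le\langle\beta_j,(\mathcal K-\lambda)\beta_j\rangle\le U\theta^{2j}.\tag{6.9}$$

We next claim that, at charge one,

$$|\mathcal Q^{-1}K\beta|_3\le C\|K\|_4|\beta|_3.\tag{6.10}$$

The vector $K_X\sigma$ vanishes unless $X$ meets $\operatorname{supp}\sigma$. It has $\ell^1$ norm at most $C|X|\,|\sigma|_X\|K_X\|_*$. Each of its configurations $\tau$ agrees with $\sigma$ outside $X$, so (5.1) gives $|\sigma|\le6n|X|\,\mathcal Q(\tau)$. The pair $(X,\sigma)$ thus contributes at most

$$C|X|^2e^{3|X|}\|K_X\|_*\,\frac{|\sigma|_X}{|\sigma|}\,e^{3\ell(\sigma)}|\beta(\sigma)| .$$

If the site $x$ lies in $\operatorname{supp}\sigma$, the sum over $X$ cancels the denominator $|\sigma|$. If it lies in $X$, the sum over $\sigma$ costs $|X|\,|\beta|_3$. This proves (6.10).

Thus $T_z$ is bounded in the norm $|\cdot|_3$. Since $|v|_3=e^3N^{-1/2}$, we get $|\beta_j|_3\le C_U^{j+1}N^{-1/2}$.

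We now use a double commutator, as in Ref. [19]:

$$Z=\big[\hat\beta_j^\dagger,[\mathcal K-\nu\mathcal M,\hat\beta_j]\big].$$

Let $\mathcal E$ be the ground state energy of $\mathcal K-\nu\mathcal M$. In the ground state $\Phi$, $\langle Z\rangle$ is the sum of the quadratic forms of $\mathcal K-\nu\mathcal M-\mathcal E$ at $\hat\beta_j\Phi$ and at $\hat\beta_j^\dagger\Phi$. It is therefore nonnegative. On the other hand,

$$\langle\Omega,Z\Omega\rangle=\langle\beta_j,(\mathcal K-\nu)\beta_j\rangle .$$

Lemma 5(3) gives $\|Z\|_2\le C_U^{j+1}/N$. Here the diagonal part of $\mathcal K$ only multiplies $\beta_j(\sigma)$ by a factor $O(U\ell(\sigma)^2)$, which the exponential weight absorbs.

Put $\eta=\nu-\lambda=\mu-\mu_+>0$. Lemma 5(2) and (6.9) yield

$$0\le U\theta^{2j}-\eta\|\beta_j\|^2+C_U^{j+1}\sqrt{\langle\mathcal Q\rangle/N}.$$

Choose $j$ of order $C_U(1+|\ln\eta|)$, so that the first two terms sum to at most $-c_U\eta$. We obtain $\langle\mathcal Q\rangle\ge c_U\eta^pN$ for some $p>0$. With (6.8), this completes the proof of (c).

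## 7. Thermodynamic limit and critical disorder

We return to random regular graphs and put $\lambda_*=-2(n+1)\sqrt k-W/2$. The matrix $h/(n+1)$ is an Anderson matrix with disorder $W/(n+1)$.

### 7.1 Below the threshold

Under the assumptions of Theorem 1, Proposition 3 gives $\lambda_1\to\lambda_*-2\gamma$ in probability. By (3.1), condition (6.4) holds w.h.p. This proves (a)–(c). By (6.3), Eq. (2.2) will follow once we know that $\lambda$ converges.

Fix $j$ and $z$, and consider

$$\mathsf a_j(z)=\langle\beta_j(z),\mathcal K\beta_j(z)\rangle,\qquad\mathsf b_j(z)=\|\beta_j(z)\|^2 .$$

Truncate the iteration of (5.4), the Neumann series for $\xi_t$, and the Dyson series (5.5). After truncation, every term of $K$ and of $\sqrt N\beta_j(z)$ has bounded diameter and depends only on a bounded neighborhood. The truncated $\mathsf a_j$ and $\mathsf b_j$ are then spatial averages of bounded local functions.

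The truncation errors vanish uniformly in the graph and the potential. Indeed, the estimates of Sec. 5 and (6.10) are uniform and multilinear, and $|\langle\beta,\beta'\rangle|\le N|\beta|_0|\beta'|_0$. For $\mathsf a_j$, apply the last inequality to $\mathcal Q\beta_j(z)$ and $\mathcal Q^{-1}\mathcal K\beta_j(z)$.

So $\mathsf a_j(z)$ and $\mathsf b_j(z)$ converge in probability to non-random limits $\mathsf a_j^\infty(z)$ and $\mathsf b_j^\infty(z)$. They are polynomials in $z$ of degree at most $2j$, so the convergence is uniform for bounded $z$.

Let $\lambda_\infty$ be the infimum of $\mathsf a_j^\infty(z)/\mathsf b_j^\infty(z)$ over all $(j,z)$ with positive denominator. The variational principle gives $\lambda\le\lambda_\infty+o(1)$. Taking $z=\lambda$ and using (6.9) gives, for every large $j$,

$$\lambda\ge\lambda_\infty-C_U\theta^{2j}-o(1).$$

Hence $\lambda\to\lambda_\infty$ in probability, and $\mu_c=nU+\lambda_\infty$.

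For holes, subtract $(n-1)U\mathcal M$ in the definition of $\mathcal K$, which produces $\frac U2\sum_xq_x(q_x+1)$. Then repeat Sec. 6 with $-q_x$ in place of $q_x$. Now $a_x=|0\rangle\langle-1|_x$, $h=-nA-\epsilon$ and $\Gamma=nd$. The estimate (6.2) compares $\bar b^\dagger$ with $\sqrt n\,\bar a$, and $\bar b\,\bar b^\dagger=\bar b^\dagger\bar b+1$. Since the law of $\epsilon$ is symmetric, this completes the proof of Theorem 1. ∎

### 7.2 Above the threshold

To prove Theorem 2, choose $W'$ with $(n+1)W_1<W'<W$. Since $g(W'/(n+1))=0$, w.h.p.

$$h-\lambda_*=(n+1)(2\sqrt k-A)+Wu\ge(W-W')u-1/U .$$

By (3.2), there are $\delta N$ disjointly supported unit vectors whose energy for $h$ is at most $\lambda_*+1/U$. Placing one particle in each of $M$ of them gives a trial state with $\mathcal B=0$. By Proposition 7, the dressed ground state $\Phi$ of charge $M$ satisfies $\langle\mathcal K-\lambda_*\mathcal M\rangle\le CM/U$. Then (6.1) gives

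$$(W-W')\langle a^\dagger ua\rangle+\frac U{12}\langle\mathcal B\rangle\le\frac CU\big(M+\langle\mathcal N\rangle\big).$$

Using $\langle\mathcal N\rangle\le M+\langle\mathcal B\rangle$, we find

$$\langle\mathcal N\rangle\le2M,\qquad\langle\mathcal B\rangle\le CM/U^2,\qquad\langle a^\dagger ua\rangle\le CM/U .$$

The added particles thus occupy sites of atypically low potential. By the Cauchy–Schwarz inequality and the law of large numbers,

$$\|\bar a\Phi\|^2\le\Big(\frac1N\sum_x\frac1{u_x+1/U}\Big)\big\langle a^\dagger(u+1/U)a\big\rangle\le C\,\frac{\ln U}U\,M .$$

Equation (6.2) concludes the proof. ∎

## 8. Conclusion

We have shown that the isolated eigenvalue of the Anderson model on Bethe lattices persists as an excitation of the strongly interacting Mott insulator. It makes the transition to the superfluid direct, which settles at strong coupling the question raised in Ref. [5].

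The rare-region argument fails here for a geometric reason. A finite portion of a tree has a boundary comparable to its volume, and can lower the kinetic energy only to $-2\sqrt k$ per unit hopping. The extended state reaches $-(k+1)$, and weak disorder cannot make up the difference. Statements (a)–(c) use only (6.4), so they hold on any regular expander with a sufficiently weak bounded potential.

Three points are not settled. Our proof requires large $U$ and does not reach the tips of the lobes. It does not show that the density is continuous at $\mu_c$, nor identify its exponent. Finally, Theorem 2 shows that the condensed fraction collapses above $(n+1)W_1$, but it does not prove a Bose glass with strictly no condensate.
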